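# A short proof of the additive gap bound for set cover with ordered replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbrand, Kakimura, Rothvoß and Sanità proved that set cover with ordered replacement has additive integrality gap $O(d^2\log k\log^2 n)$. Here $n$ is the number of elements, $d$ is the Dilworth number of the order, and $k$ is the maximum set size. We give a one-page algorithmic proof of the stronger bound $3d\log^2(2n/d)$. The proof repeats one step: keep a few prefix constraints, move to a vertex, and scale up slightly. One more paragraph gives $O(d\log k\log(2n/d))$. The better of the two bounds is optimal up to a constant factor whenever $k\ge3$ and $n\ge1024d$.

## 1. Introduction

Logarithms are to base 2. Let $\preceq$ be a partial order on $[n]$ with Dilworth number $d$, so that $[n]$ can be partitioned into $d$ nonempty chains. Let $\mathcal S$ be a family of sets of size at most $k$ whose union is $[n]$, with costs $w:\mathcal S\to[0,1]$. We assume the *replacement property*:

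> If $S\in\mathcal S$, $i\in S$, $j\notin S$ and $j\preceq i$, then $S'=(S\setminus\{i\})\cup\{j\}$ belongs to $\mathcal S$, and $w(S')\le w(S)$.

Let $OPT_f$ be the value of the linear program
$$\min\Big\{w\cdot x \;:\; \sum_{S\ni i}x_S\ge1\ \text{ for all } i\in[n],\quad x\ge0\Big\},\tag{1}$$
and let $OPT$ be its value over integer vectors. Write $\operatorname{gap}(n,d,k)$ for the largest possible value of $OPT-OPT_f$.

The original definition [1] also requires $w$ to be monotone under inclusion. Our upper bounds do not need this, and the lower-bound instances satisfy it.

### Previous results

The main theorem of Eisenbrand, Kakimura, Rothvoß and Sanità [1, Theorem 1] is
$$\operatorname{gap}(n,d,k)=O(d^2\log k\log^2 n),\tag{2}$$
together with a polynomial-time rounding algorithm. For unit costs they obtain $O(d^2\log^2k\log n)$. I know of no later improvement or simpler proof of (2).

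Their proof extends the $O(\log^2n)$ bound of Karmarkar and Karp [2] for bin packing. For a total order and unit costs, the discrepancy method of Eisenbrand, Pálvölgyi and Rothvoß [3] gives $O(k\log n)$. For bin packing itself, Hoberg and Rothvoss [4] proved $O(\log n)$, using the item sizes.

As for lower bounds, [1] shows that $\operatorname{gap}(n,d,n)=\Omega(d\log(n/d))$. The full version of [3] uses the counterexample to Beck's three-permutations conjecture [5] to prove an $\Omega(\log^2n)$ lower bound for bin packing algorithms based on rounding up items. Closing the support of their fractional solution under replacement gives $\operatorname{gap}(n,1,n)=\Omega(\log^2n)$ for infinitely many $n$.

### What is new

Throughout, put $\lambda=\log(2n/d)\ge1$.

**Theorem 1.** $\operatorname{gap}(n,d,k)\le3d\lambda^2$. Moreover, given the order and a feasible solution $x$ of (1), one can compute a cover of cost at most $w\cdot x+3d\lambda^2$ in polynomial time.

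This implies (2) at full strength and saves a factor $d\log k$. Indeed, for $n,k\ge2$ we have $3d\lambda^2\le12d\log^2n$, and if $n=1$ or $k=1$ the gap is zero.

The main contribution is the proof, which is contained entirely in Section 2. The proof in [1] defines pseudo-sizes, removes tiny elements, and bounds the pseudo-size of each set by a harmonic sum. It then forms size classes, groups and discards elements in instances with multiplicities, and covers the discarded elements with a separate greedy algorithm. None of these steps is needed here. Our only tool is the fact that a vertex of $\{y\ge0:Ay\ge b\}$ has at most as many nonzero coordinates as $A$ has rows.

Sections 3 and 4 are supplements and are not needed for (2). Section 3 sharpens one count in the proof.

**Theorem 2.** The same algorithm shows that $\operatorname{gap}(n,d,k)\le6d(\lceil\log k\rceil+3)\lambda$.

Section 4 adapts the lower bound of [3] to show that these upper bounds are optimal.

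**Theorem 3.** For $k\ge3$ and $n\ge1024d$,
$$\operatorname{gap}(n,d,k)=\Theta\Big(d\cdot\log\min\{k,n/d\}\cdot\log(n/d)\Big).$$
In particular, the worst-case gap for total orders is $\Theta(\log^2n)$.

### Ideas used

Buying the integer part of a vertex solution and halving the fractional support comes from [2]. Prefix constraints appear in [1, Proposition 7] and in [3], where they are also thinned out. Groups of doubling cardinality, paid for by doubling the solution, appear in the 2-approximation of [1, Theorem 9].

The new step is to space constraints by a ratio $1+1/q$ of their *residual demands*, and to pay for this by scaling *only the fractional part* of the solution.

## 2. Proof of Theorem 1

Fix a partition into $d$ chains, and list each chain from its largest element to its smallest. A *prefix* is a nonempty initial segment of one of these lists. For a prefix $P$, let $a_P$ be the vector $(|S\cap P|)_{S\in\mathcal S}$. Note that $Q\subseteq P$ implies $a_Q\le a_P$.

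Call a vector $x\ge0$ *admissible* if
$$a_P\cdot x\ge|P|\qquad\text{for every prefix }P.$$
Every feasible solution of (1) is admissible. For integer vectors, admissibility is all we need.

**Lemma 4.** An admissible integer vector $x$ can be turned into a cover of cost at most $w\cdot x$.

*Proof.* View $x$ as a list of sets, with repetitions. Suppose some chain has an uncovered element. Let $j$ be the first one, and let $P$ be the prefix ending at $j$. Since $a_P\cdot x\ge|P|$, some earlier element $i\in P$ lies in at least two sets of the list. Replace $i$ by $j$ in one of them. This does not increase the cost, and one fewer element is uncovered.

The list remains admissible. Prefixes contained in $P$ are now fully covered, and every other prefix contains both $i$ and $j$ or neither. Repeat until all elements are covered. ∎

**Lemma 5.** Let $x$ be admissible with at most $N$ non-integer coordinates, and let $q\ge1$ be an integer. Then there is an admissible $x'$ with at most $qd\lambda$ non-integer coordinates and $w\cdot x'\le w\cdot x+N/q$.

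*Proof.* Let $z=\lfloor x\rfloor$. Define the *deficit* of a prefix $P$ to be the integer $b(P)=|P|-a_P\cdot z$.

*Mark a few prefixes.* Scan the prefixes of each chain from shortest to longest. Mark the first one with positive deficit, if there is one. After that, mark a prefix whenever its deficit exceeds $1+1/q$ times the deficit of the last marked prefix.

The marked deficits of a chain $C$ lie between $1$ and $|C|$. If there are $m\ge1$ of them, then
$$|C|\ge(1+1/q)^{m-1}\ge2^{(m-1)/q},$$
so $m\le q\log(2|C|)$. By concavity of the logarithm, at most $qd\lambda$ prefixes are marked in total.

*Move to a vertex.* Let $y$ be an optimal vertex of
$$\min\{w\cdot y\;:\;a_Q\cdot y\ge b(Q)\text{ for all marked }Q,\quad y\ge0\}.\tag{3}$$
The vector $x-z$ is feasible for (3), so $w\cdot y\le w\cdot(x-z)\le N$. Being a vertex, $y$ has at most $qd\lambda$ nonzero coordinates.

*Scale.* Put
$$x'=z+(1+1/q)\,y.$$
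Then $x'$ has at most $qd\lambda$ non-integer coordinates, and $w\cdot x'\le w\cdot x+N/q$.

It remains to check each prefix $P$. If $b(P)\le0$, then $z$ already satisfies its constraint. Otherwise, let $Q$ be the longest marked prefix contained in $P$. By the marking rule,
$$b(P)\le(1+1/q)\,b(Q)\le(1+1/q)\,a_Q\cdot y\le(1+1/q)\,a_P\cdot y.$$
This says that $a_P\cdot x'\ge|P|$. ∎

*Proof of Theorem 1.* Let $M=d\lambda$ and $T=\lceil\log(n/d)\rceil\le\lambda$. Start with an optimal vertex of (1). It is admissible and has at most $n\le2^TM$ nonzero coordinates.

Apply Lemma 5 $T$ times, with $q=2^{T-1},\dots,2,1$. There are at most $2qM$ non-integer coordinates before the step with parameter $q$, and at most $qM$ after it. Each step therefore adds at most $2M$ to the cost.

At the end, round up the at most $M$ remaining non-integer coordinates and apply Lemma 4. The resulting cover costs at most
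$$OPT_f+(2T+1)M\le OPT_f+3\lambda M=OPT_f+3d\lambda^2.$$

For the algorithmic statement, suppose $x$ is given by listing the sets in its support with their values and costs. Find the chains by bipartite matching, and restrict (1) and (3) to the listed sets. The algorithm then solves $T+1$ linear programs of polynomial size and makes at most $n$ replacements. ∎

For bin packing, $d=1$, so this also proves the Karmarkar–Karp gap bound $O(\log^2n)$. The item sizes are used only to sort the items.

## 3. A sharper count: proof of Theorem 2

Put $\ell=\lceil\log k\rceil+3$. We claim that the proof of Lemma 5 marks at most $qd\ell+N/4$ prefixes.

Let $\beta_1<\beta_2<\cdots$ be the marked deficits of a chain $C$. They are positive integers, so $\beta_i\ge i$, and they at least double every $q$ steps. Hence $\beta_i\ge2^{\ell-1}q\ge4kq$ whenever $i\ge q\ell$. Each mark after the first $q\ell$ therefore raises the deficit by more than $4k$.

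Since $x$ is admissible, every prefix $P$ of $C$ has $b(P)\le a_P\cdot(x-z)\le a_C\cdot(x-z)$. So $C$ has at most $q\ell+a_C\cdot(x-z)/(4k)$ marks. The claim follows from
$$\sum_Ca_C\cdot(x-z)=\sum_S|S|\,(x_S-z_S)\le kN.$$

Now repeat the proof of Theorem 1 with $M=2d\ell$. We still have $n\le2^TM$. With $N=2qM$, the step with parameter $q$ leaves at most $qd\ell+qM/2=qM$ non-integer coordinates, as required. The total loss is at most $3\lambda M=6d\ell\lambda$. ∎

## 4. Optimality: proof of Theorem 3

The upper bound follows from Theorems 1 and 2. For the lower bound we follow the approach of [3], concatenating three permutations of high discrepancy, and we keep track of $k$ and $d$.

We first prove the required form of the three-permutations counterexample [5]. The argument is a binary-tree version of Franks's proof [6]. For a function $u$, write $u(I)=\sum_{v\in I}u(v)$.

**Lemma 6.** For every integer $t\ge1$ there are linear orders $\pi_0,\pi_1,\pi_2$ of a set $V$ of size $2^t$ with the following property. For every $u:V\to\mathbb Z+\frac12$, there are initial segments $I_r$ of $\pi_r$, possibly empty, such that
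$$u(I_0)+2u(I_1)+u(I_2)\le2u(V)-t/2.$$

*Proof.* Let $V$ consist of the nodes of a complete binary tree with $t$ levels, together with one extra point. Append the extra point to the preorder, inorder and postorder traversals of the tree. Let $\pi_0$ be the preorder, $\pi_1$ the reverse of the inorder, and $\pi_2$ the postorder.

Walk down from the root, turning right at $v$ if $u(v)>0$ and left otherwise. At the leaf, record the turn and stop. Let $R$ and $L$ be the sets of nodes at which the walk turns right and left. Then $u(R)-u(L)\ge t/2$.

Let $W$ be the union of the left subtrees of the nodes in $R$. The sets $W\cup R\cup L$, $W\cup R$ and $W$ are initial segments of the preorder, inorder and postorder, respectively. This follows by induction on the height: a left turn at the root adds the root to $L$, while a right turn adds the root to $R$ and its whole left subtree to $W$.

Take $I_0=W\cup R\cup L$, $I_1=V\setminus(W\cup R)$ and $I_2=W$. Then
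$$u(I_0)+2u(I_1)+u(I_2)=2u(V)+u(L)-u(R)\le2u(V)-t/2.\qquad∎$$

**Lemma 7.** For integers $h\ge1$ and $t\ge5$, there is a totally ordered unit-cost instance with fewer than $3\cdot2^{t+h-1}$ elements, sets of size at most $3\cdot2^{h-1}$, and gap at least $h(t-4)/36$. Its family contains all singletons.

*Proof.* Cut the concatenated word $\pi_0\pi_1\pi_2$ into $3\cdot2^{t-1}$ consecutive pairs. Since $|V|$ is even, each pair lies within one $\pi_r$. For each *level* $j=0,\dots,h-1$ and each pair, create a block of $2^j$ elements. List the elements from largest to smallest, first by increasing level and then by the position of their pair. Order each block arbitrarily.

For $v\in V$, let the *generator* $S_{j,v}$ be the union of the three level-$j$ blocks whose pairs contain $v$. Let $\mathcal S$ consist of all sets obtainable from generators by replacements and deletions. Every element lies in exactly two generators. Weight $\frac12$ on each generator therefore covers every element exactly once, and $OPT_f\le h|V|/2$.

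Take an optimal cover and trace each of its sets back to a generator. Let $x_{j,v}$ count the uses of $S_{j,v}$. Replacements and deletions never increase the size of an intersection with a prefix, so $x$ is admissible. Put
$$u_j(v)=x_{j,v}-\tfrac12,\qquad e_j=u_j(V).$$
The gap is at least $\sum_je_j$, and admissibility says that
$$\sum_{j,v}u_j(v)\,|S_{j,v}\cap P|\ge0\qquad\text{for every prefix }P.\tag{4}$$

For $0\le j\le h$, put $s_j=3\sum_{i<j}2^{i-j}e_i$. Then $s_0=0$ and $3e_j=2s_{j+1}-s_j$ for $j<h$. Applying (4) to the union of the first $j$ levels gives $s_j\ge0$.

Let $I$ be an initial segment of $\pi_r$. If $|I|$ is even, apply (4) to the prefix that ends at the corresponding position of level $j$. After division by $2^j$, this gives $s_j+re_j+u_j(I)\ge0$. Since $u_j\ge-\frac12$, every initial segment $I$ of $\pi_r$, of either parity, satisfies
$$s_j+re_j+u_j(I)\ge-\tfrac12.$$

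Add these inequalities, with weights $1,2,1$, for the three segments that Lemma 6 provides for $u_j$. We obtain $4s_j+6e_j-t/2\ge-2$, that is,
$$2s_j+4s_{j+1}\ge(t-4)/2.$$
Let $\sigma=s_1+\dots+s_h$. Summing over $j=0,\dots,h-1$ gives $6\sigma\ge h(t-4)/2$. Finally,
$$3\sum_je_j=\sigma+s_h\ge\sigma\ge h(t-4)/12.\qquad∎$$

*Proof of Theorem 3.* Put $\rho=n/d\ge1024$ and $\kappa=\min\{k,\rho\}\ge3$. Apply Lemma 7 with
$$h=\big\lceil\tfrac13\log\kappa\big\rceil,\qquad t=\big\lfloor\tfrac12\log\rho\big\rfloor\ge5.$$
If $\kappa\le8$, the sets have size at most $3\le k$. Otherwise they have size at most $3\kappa^{1/3}\le\kappa\le k$. The number of elements is at most $3\rho^{5/6}\le\rho$.

Take $d$ disjoint copies of this instance on mutually incomparable chains. Their gaps add. To reach exactly $n$ elements, add new elements at the top of one chain, each belonging only to its own unit-cost singleton. This preserves the replacement property, and each new element raises both $OPT$ and $OPT_f$ by exactly one. Hence
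$$\operatorname{gap}(n,d,k)\ge dh(t-4)/36=\Omega(d\log\kappa\log\rho).\qquad∎$$

## References

1. F. Eisenbrand, N. Kakimura, T. Rothvoß and L. Sanità. Set covering with ordered replacement: additive and multiplicative gaps. *IPCO*, 2011. arXiv:1012.3295.
2. N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982, 312–320.
3. F. Eisenbrand, D. Pálvölgyi and T. Rothvoß. Bin packing via discrepancy of permutations. *ACM Transactions on Algorithms* 9(3), 2013. arXiv:1007.2170.
4. R. Hoberg and T. Rothvoss. A logarithmic additive integrality gap for bin packing. *SODA*, 2017. arXiv:1503.08796.
5. A. Newman, O. Neiman and A. Nikolov. Beck's three permutations conjecture: a counterexample and some consequences. *FOCS*, 2012. See also A. Newman and A. Nikolov, arXiv:1104.2922.
6. C. Franks. A simplified disproof of Beck's three permutations conjecture and an application to root-mean-squared discrepancy. arXiv:1811.01102, 2018.
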